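\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Erd\H{o}s--Stone--Simonovits theorem for equal-degree vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s and Hajnal asked how many edges force a path of length three with equal-degree endpoints, and the question has since been studied for paths of every fixed length.
We replace the path by an arbitrary graph $F$ with two nonadjacent roots.
Let $r+1$ be the chromatic number of the graph obtained by identifying the roots.
We prove that the threshold is $(1-1/r+o(1))n^2/2$ whenever $r\ge3$, and also when $r=2$ and $F$ is bipartite.
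Under a criticality condition we find the unique extremal graph.
In the remaining cases the chromatic numbers do not determine the threshold: for $K_4$ minus an edge it exceeds $0.251n^2$.
We also extend the theorem to $k$ roots when $r\ge 6k$.
\end{abstract}

\section{Introduction}

This paper grows out of a question that Erd\H{o}s and Hajnal raised in 1991.

\begin{problem}[Erd\H{o}s and Hajnal~\cite{Er91}]
Must a graph with $2n+1$ vertices and $n^2+n+1$ edges have a path of length three whose ends have the same degree?
\end{problem}

Chen and Ma~\cite{CM} gave a positive answer for $n\ge600$, and Liu and Zeng~\cite{LZ1} for all $n\ge2$.
Chen and Ma conjectured the same bound for every odd length.
This was proved for length five by Liu and Zeng~\cite{LZ2}, and for all larger odd lengths by Zhao, Wang and Lu~\cite{ZWL}.

\begin{theorem}[\cite{CM,LZ2,ZWL}]\label{thm:paths}
Fix $\ell\ge1$ and let $n$ be large. If a graph with $2n+1$ vertices and at least $n^2+n$ edges has no path of length $2\ell+1$ with equal-degree endpoints, then it is $K_{n,n+1}$.
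\end{theorem}

Attwa, Az\'ocar Carvajal, Boyadzhiyska, Pierron and Taraz~\cite{AABPT} found a short proof of an asymptotic version.
For paths of even length and $2n$ vertices, the maximum is $n(n+1)/2$ and is attained by the half graph.
This is due to Chen and Ma~\cite{CM} for length two, and to Chen, Liu and Zeng~\cite{CLZ} for larger lengths and large $n$.
Ramsey-type questions on the degrees of the vertices of a subgraph were studied earlier in~\cite{CERS}.

In classical Tur\'an theory, the theorems of Erd\H{o}s, Stone and Simonovits~\cite{ES46,ES66,Si} treat all forbidden graphs at once.
Our aim is to do the same for equal degrees.
Let $F$ be a graph with at least one edge, and let $R\subseteq V(F)$ be a set of $k\ge2$ \emph{roots}.
A graph $G$ is \emph{$(F,R)$-free} if it has no copy of $F$ (not necessarily induced) whose roots all have the same degree in $G$.
Let $p(n,F,R)$ be the maximum number of edges in an $(F,R)$-free graph on $n$ vertices.
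If two roots are adjacent, then $p(n,F,R)=(1-o(1))n^2/2$ by~\cite{CM}, so we always assume that $R$ is independent.
Let $F/R$ be obtained by identifying the roots, and put
\[
r=\chi(F/R)-1\ge1 .
\]
Let $T_r(n)$ be the Tur\'an graph, and let $T_r^*(n)$ be the complete $r$-partite graph on $n$ vertices with the most edges among those whose part sizes are distinct.
In $T_r^*(n)$, vertices of equal degree lie in the same part, so this graph is $(F,R)$-free. Hence
\begin{equation}\label{eq:lower}
p(n,F,R)\ge e(T_r^*(n))=e(T_r(n))-O(1).
\end{equation}
Our main result says that this bound is asymptotically sharp.

\begin{theorem}\label{thm:main}
Let $|R|=2$. If $r\ge3$, or if $r=2$ and $F$ is bipartite, then
\[
p(n,F,R)=\Bigl(1-\frac1r+o(1)\Bigr)\frac{n^2}{2}.
\]
\end{theorem}

For a bipartite graph $F$, the condition $r=2$ means that the roots are at odd distance.
We also obtain stability and exact results.
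Call $(F,R)$ \emph{critical} if $F$ has an edge $e$, with both ends outside $R$, such that $\chi((F-e)/R)=r$.
Note that $\chi(F)\in\{r,r+1\}$ when $|R|=2$.

\begin{theorem}\label{thm:exact}
Let $|R|=2$. Suppose that $r\ge3$, or that $F$ is bipartite and the distance between the roots is odd and at least five.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $(F,R)$-free graph with $n$ vertices and $e(T_r(n))-o(n^2)$ edges can be turned into $T_r(n)$ by changing $o(n^2)$ edges.
\item If $(F,R)$ is critical and $n$ is large, then the extremal graph is unique. It is $T_r(n)$ if $\chi(F)=r+1$, and $T_r^*(n)$ if $\chi(F)=r$.
\end{enumerate}
\end{theorem}

Paths of odd length at least five are critical, so Theorem~\ref{thm:exact} contains Theorem~\ref{thm:paths} for all $\ell\ge2$, although without the explicit bounds on $n$ in~\cite{LZ2,ZWL}.
For another example, let $K_{r+2}^-$ be $K_{r+2}$ minus an edge, rooted at the ends of that edge.
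We obtain a strengthening of Tur\'an's theorem: \emph{for $r\ge3$ and large $n$, every $n$-vertex graph with more edges than $T_r(n)$ contains an $r$-clique with two common neighbors of equal degree.}

Theorem~\ref{thm:main} leaves out only the cases $\chi(F)=\chi(F/R)=2$ and $\chi(F)=\chi(F/R)=3$.
These are genuine exceptions. In particular, the last statement is false for $r=2$, even asymptotically.

\begin{theorem}\label{thm:exceptions}
Let $|R|=2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r=1$, then $p(n,F,R)\le(1/4+o(1))n^2$. Equality holds for $C_4$ rooted at two opposite vertices.
\item If $r=2$, then $p(n,F,R)\le(7/24+o(1))n^2$. For $F=K_4^-$ and large $n$ we have $p(n,F,R)>0.251n^2$.
\end{enumerate}
\end{theorem}

For comparison, even paths have $r=1$ and threshold $(1/8+o(1))n^2$.
The disjoint union of a triangle and a path of length three, rooted at the ends of the path, has $\chi(F)=\chi(F/R)=3$ and threshold $(1/4+o(1))n^2$, by Theorem~\ref{thm:main} and Mantel's theorem.
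So in neither exceptional case do the chromatic numbers determine the threshold.

Finally, we consider more than two roots.

\begin{theorem}\label{thm:k}
Let $|R|=k\ge3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r\ge6k$, then $p(n,F,R)=(1-1/r+o(1))n^2/2$, and the conclusion of Theorem~\ref{thm:exact}\textup{(i)} holds. If moreover $(F,R)$ is critical and $n$ is large, then every extremal graph is complete $r$-partite.
\item If $r\le k-1$, then $p(n,F,R)=\bigl(1-\frac1{2k-2}+o(1)\bigr)n^2/2$.
\end{enumerate}
\end{theorem}

The density in (ii) is the one needed to force $k$ equal degrees at all (compare Caro and West~\cite{CW}).
It is a lower bound for every $r$, so a condition on $r$ that is linear in $k$ is necessary in (i).

\section{Preliminaries}\label{sec:prelim}

We write $N(v)$ and $d(v)$ for the neighborhood and the degree of $v$, and $K_r(t)$ for the complete $r$-partite graph with parts of size $t$.
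Let $[s]=\{1,\dots,s\}$ and $z^+=\max\{z,0\}$.
We use three classical tools.

\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}]\label{thm:kst}
A $K_{t,t}$-free graph on $n$ vertices has $O(n^{2-1/t})$ edges.
\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{Er64}; Erd\H{o}s and Simonovits~\cite{ES83}]\label{thm:super}
For all $r,t\ge1$ and $\delta>0$ there is $\delta'>0$ such that, for large $n$, every graph with at most $n$ vertices and at least $\delta n^r$ copies of $K_r$ has at least $\delta'n^{rt}$ copies of $K_r(t)$.
\end{theorem}

By averaging, if each of $M$ vertex subsets of an $n$-vertex graph spans $\delta n^r$ copies of $K_r$, then some copy of $K_r(t)$ lies in at least $\delta'M$ of them. We use Theorem~\ref{thm:super} in this form.

\begin{theorem}[Removal lemma~\cite{EFR} and stability theorem~\cite{Si}]\label{thm:stab}
Let $r\ge2$. An $n$-vertex graph with at least $e(T_r(n))-o(n^2)$ edges and $o(n^{r+1})$ copies of $K_{r+1}$ can be turned into $T_r(n)$ by changing $o(n^2)$ edges.
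\end{theorem}

Fix $(F,R)$, and put $t=|V(F)|$.
Throughout, $G$ ranges over a sequence of $(F,R)$-free graphs on $n\to\infty$ vertices.
We pass to subsequences freely, and assume that $2e(G)/n^2\to\pi$.
Since $F/R$ is $(r+1)$-colorable,
\begin{equation}\label{eq:free}
\text{no copy of $K_{r+1}(t)$ in $G$ has $k$ vertices of equal degree in one part.}
\end{equation}
For $r\ge2$, call $(F,R)$ \emph{concentrating} if, in every such sequence with $\pi\ge1-1/r$, all but $o(n)$ vertices have degree $(1-1/r+o(1))n$.
In that case we always have $\pi\le1-1/r$.

Fix a scale $\rho>0$. Give each vertex $v$ the \emph{weight} $\rho/n$ and the \emph{height}
\[
h(v)=\rho\,(n-d(v))/n .
\]
Thus $h(v)$ is the total weight of the non-neighbors of $v$, including $v$ itself.
The weight of a vertex equals the gap between consecutive possible heights.
So if each degree occurs at most $m$ times in a set, then the heights in that set have density at most $m$ in the limit.

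The next lemma records how the vertices attach to a clique of high-degree vertices.
The clique comes from a randomized version of the greedy algorithm used by Faudree~\cite{Fa} and by Bollob\'as and Nikiforov~\cite{BN}.
Property (P3) generalizes the observation of Chen and Ma~\cite{CM} that, in their setting, the common neighbors of an edge have distinct degrees.
Put $L=r+2k$.

\begin{lemma}\label{lem:profile}
Along a subsequence, there are numbers $0\le a_1\le\dots\le a_L\le\rho$ and a measure $\nu$ on the points $(S,z)$ with $S\subseteq[L]$ and $z\in[0,\rho]$, such that the $z$-marginal of $\nu$ is the weak limit of the weighted distribution of heights, and the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\nu(i\in S)\le a_i$ for every $i\in[L]$.
\item For every $i\in[L]$, almost every point with $S\cap[i-1]=\emptyset$ has $z\ge a_i$.
\item Let $\mathcal S$ be a family of subsets of $[L]$ such that the union of any $k$ members, with repetitions allowed, misses at least $r$ elements of $[L]$. Then $\nu(S\in\mathcal S,\ z\in I)\le(k-1)|I|$ for every interval $I$.
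\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$. Split the vertices of each degree into \emph{groups} of size $\lceil1/\eps\rceil$ and at most one smaller group.
Call a $k$-subset of a group a \emph{bundle}. There are $O(n)$ bundles.
For any fixed $\delta>0$ and large $n$, fewer than $\delta n$ bundles have $\delta n^r$ or more copies of $K_r$ in their common neighborhood.
Otherwise Theorem~\ref{thm:super} gives a $K_r(t)$ in the common neighborhood of $\Omega(n)$ bundles. These bundles cover at least $t$ vertices, contrary to~\eqref{eq:free}.

Let $W_0=V(G)$. For $i=1,\dots,L$, stop if $|W_{i-1}|<\eps n$.
Otherwise take the $\lceil\eps n\rceil$ lowest vertices of $W_{i-1}$, let $a_i$ be the largest of their heights, choose $v_i$ among them uniformly at random, and put $W_i=W_{i-1}\cap N(v_i)$.
If $v_i$ is never chosen, put $a_i=\rho$.
The chosen vertices form a clique, and $a_1\le\dots\le a_L$ because the sets $W_i$ are nested.

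Call a bundle \emph{bad} if its common neighborhood contains $r$ chosen vertices.
Any given $r$ vertices are all chosen with probability at most $(L/\eps n)^r$.
So the expected number of bad bundles is $O(\delta n)$, with a constant independent of $\delta$, and hence it is $o(n)$.
Fix an outcome in which the groups containing a bad bundle cover at most $\eps n$ vertices.

Let $S(v)$ be the set of $i\in[L]$ such that $v_i$ is not chosen or $v_i\notin N(v)$.
The vertices with $i\in S(v)$ have total weight at most $a_i$.
At most $\eps n$ vertices satisfy both $S(v)\cap[i-1]=\emptyset$ and $h(v)<a_i$.
If $\mathcal S$ is as in (P3), then a group without bad bundles has at most $k-1$ vertices with $S(v)\in\mathcal S$.
At most $|I|n/\rho+1+\eps n$ groups have their height in $I$.
Hence the vertices with $S(v)\in\mathcal S$ and $h(v)\in I$ have weight at most $(k-1)|I|+k\rho\eps+o(1)$.

Now let $\eps\to0$ sufficiently slowly. Pass to a subsequence along which the numbers $a_i$ converge and the weighted distribution of $(S(v),h(v))$ converges weakly.
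The three estimates give (P1), (P2) and (P3).
\end{proof}

We will bound the quantity
\begin{equation}\label{eq:J}
J:=\int(1-z)^+\,d\nu\ \ge\ \int(1-z)\,d\nu=\rho-\rho^2(1-\pi).
\end{equation}

\begin{claim}\label{cl:short}
If $a_{r+1}\ge1$, then $J\le r/4$. If in addition $\rho=r/2$ and $J=r/4$, then $z=1/2$ almost everywhere.
\end{claim}

\begin{proof}
By (P2), almost every point with $z<1$ has $\min S\le r$.
The points with $\min S=i$ have measure at most $a_i$ and satisfy $z\ge a_i$.
So $J\le\sum_{i\le r}a_i(1-a_i)^+\le r/4$.
Equality requires that, for each $i\le r$, the points with $\min S=i$ and $z=1/2$ have measure $1/2$.
When $\rho=r/2$, this accounts for all of $\nu$.
\end{proof}

If $\rho=r/2$ and $\pi\ge1-1/r$, then \eqref{eq:J} gives $J\ge r/4$.
So, to prove that $(F,R)$ is concentrating, it suffices to show that
\begin{equation}\label{eq:goal}
a_{r+1}<1\quad\text{implies}\quad J<r/4 .
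\end{equation}

We do this by assigning a multiplier to each inequality in (P1).
Suppose that $r<s<L$, $a_s\le b\le a_{s+1}$ and $b<1$.
Put $\eta=(1-b)/2\in(0,1/2]$, and for $i\in[s]$ put $\mu_i=1-\eta-a_i\ge\eta$.
Define
\[
c_0(z)=(1-z)^+\,\mathbf 1_{z\ge b},\qquad c_i(z)=(\eta+a_i-z)^+\,\mathbf 1_{z\ge a_i}\quad(i\in[s]).
\]
Let $f_0$ be the density of $z$ on the points with $S\cap[s]=\emptyset$, and let $f_i$ be its density on the points with $S\cap[s]=\{i\}$.
By (P3) these densities exist, and almost everywhere
\begin{equation}\label{eq:density}
f_0+\sum_{i\in I}f_i\le k-1\qquad\text{for all }I\subseteq[s]\text{ with }|I|=s-r .
\end{equation}

\begin{claim}\label{cl:dual}
We have
\[
J\le\sum_{i=1}^s\mu_ia_i+\int_0^\infty\sum_{i=0}^sf_i(z)c_i(z)\,dz .
\]
If equality holds, then $\nu(i\in S)=a_i$ for all $i\in[s]$, almost every point with $|S\cap[s]|=1$ has $z<1$, and almost every point with $|S\cap[s]|\ge2$ has $|S\cap[s]|=2$ and $z=a_{\min S}$.
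\end{claim}

\begin{proof}
By (P2), the following hold almost everywhere.
If $S\cap[s]=\emptyset$, then $(1-z)^+=c_0(z)$.
If $S\cap[s]=\{i\}$, then $(1-z)^+\le\max\{\mu_i,1-z\}=\mu_i+c_i(z)$, with strict inequality when $z\ge1$.
If $|S\cap[s]|\ge2$ and $i=\min S$, then
\[
(1-z)^+\le1-a_i=\mu_i+\eta\le\sum_{j\in S\cap[s]}\mu_j ,
\]
and equality requires $z=a_i$ and $|S\cap[s]|=2$.
Integrate these bounds and apply (P1).
\end{proof}

\section{Proof of Theorem \ref{thm:main} in the \texorpdfstring{$r\ge3$}{r >= 3} case}\label{sec:high}

In this section $k=2$ and $a_{r+1}<1$.
We apply Claim~\ref{cl:dual} with $s=r+1$ and $b=a_{r+1}$.
Put $\theta=\eta/r$ and $a=(1-\eta-\theta)/2$.
The first claim holds for every $r\ge1$.

\begin{claim}\label{cl:key}
We have
\begin{equation}\label{eq:key}
J\le\frac r4-(r-3)\,\eta\Bigl(\frac12-\frac{3r-1}{4r}\,\eta\Bigr)-\sum_{i=1}^r(a_i-a)^2 .
\end{equation}
\end{claim}

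\begin{proof}
Put $\Sigma=c_1+\dots+c_{r+1}$ and $\Psi=c_0+\phi_1+\dots+\phi_r$, where
\[
\phi_i(z)=(c_i(z)-\theta)^++\theta\,\mathbf 1_{a_i\le z<b}.
\]
We first check that $\Sigma\le\Psi$.
If $z<b$, then $c_{r+1}=0$ and $c_i\le\phi_i$ for $i\le r$.
If $b\le z\le b+\eta$, then $c_{r+1}=c_0-r\theta$ and $c_i\le\phi_i+\theta$ for $i\le r$.
If $z>b+\eta$, then $\Sigma=0$.

By~\eqref{eq:density} we have $f_0+f_i\le1$ for every $i\in[r+1]$. Since also $c_0\le\Psi$, we get
\begin{equation}\label{eq:level}
\sum_{i=0}^{r+1}f_ic_i\le f_0c_0+(1-f_0)\Sigma\le\Psi .
\end{equation}
Now $\int c_0=2\eta^2$ and $\int\phi_i=(\eta-\theta)^2/2+\theta(b-a_i)$.
Moreover $\mu_{r+1}a_{r+1}=\eta b=\eta-2\eta^2$.
Therefore Claim~\ref{cl:dual} gives
\begin{align*}
J&\le\eta+\sum_{i=1}^r\Bigl(a_i(1-\eta-\theta-a_i)+\theta b+\frac{(\eta-\theta)^2}2\Bigr)\\
&=2\eta-2\eta^2+\frac r4\Bigl(1-\frac{r+1}r\eta\Bigr)^2+\frac{(r-1)^2}{2r}\eta^2-\sum_{i=1}^r(a_i-a)^2 .
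\end{align*}
Expanding the square yields~\eqref{eq:key}.
\end{proof}

Since $0<\eta\le1/2$, Claim~\ref{cl:key} gives $J<r/4$ for $r\ge4$, and $J\le3/4$ for $r=3$.
To obtain a strict inequality for $r=3$, we use a fifth vertex of the clique.

\begin{claim}\label{cl:three}
If $r=3$, then $J<3/4$.
\end{claim}

\begin{proof}
Suppose that $J=3/4$.
Then $a_1=a_2=a_3=a=1/2-2\eta/3>0$, equality holds in Claim~\ref{cl:dual}, and equality holds almost everywhere in~\eqref{eq:level}.
For $i\le3$ and $z\ge a$ we have $c_i(z)=(\theta+1/2-z)^+$.

On $(1/2,1)$ we have $c_i<\theta$ for $i\le3$, so the three cases in the proof of Claim~\ref{cl:key} give $\Sigma<\Psi$.
Equality in~\eqref{eq:level} then forces $f_0=1$, and hence $f_1=\dots=f_4=0$, almost everywhere on $(1/2,1)$.
By (P2),
\begin{equation}\label{eq:a5}
b\le a_5\le1/2 .
\end{equation}
On $(a,1/2)$ we have $\phi_1>0$, so $c_0<\Psi$.
Here equality forces $f_0=0$, and $f_i=1$ wherever $c_i>0$.
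Thus $f_1=f_2=f_3=1$ on $(a,1/2)$, and $f_4=1$ on $(b,1/2)$ because $b+\eta\ge1/2$.

Call a point \emph{single} if $|S\cap[4]|=1$ and \emph{double} if $|S\cap[4]|=2$.
By the above and Claim~\ref{cl:dual}, almost all single points have $z\in[a,1/2]$, and their measure is
\[
\sigma=3(1/2-a)+(1/2-b)=2-3a-b .
\]
Let $\tau$ be the measure of the double points.
By Claim~\ref{cl:dual}, almost all of them have $z=a$, and $\sigma+2\tau=a_1+\dots+a_4=3a+b$.
Hence $\sigma+\tau=1$.

For each pair $\{i,j\}\subseteq[4]$, property (P3) applies to the family of sets with $S\cap[5]=\{i,j\}$.
Since the double points all have the same height, almost all of them have $5\in S$.
Property (P3) also applies to the family of sets with $|S\cap[4]|=1$ and $5\notin S$.
So the single points with $5\notin S$ have measure at most $1/2-a$.
By (P1),
\[
a_5\ge\nu(5\in S)\ge1-(1/2-a)>1/2 ,
\]
contrary to~\eqref{eq:a5}.
\end{proof}

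We have proved~\eqref{eq:goal} for all $r\ge3$, so $(F,R)$ is concentrating.
Together with~\eqref{eq:lower}, this proves Theorem~\ref{thm:main} for $r\ge3$.

\section{Proof of Theorem \ref{thm:main} in the bipartite case}\label{sec:bip}

Now let $F$ be bipartite, with roots $x$ and $y$ at odd distance.
Take $\rho=1$, and in this section let $\nu$ denote just the limiting distribution of heights on $[0,1]$.
Put $\Phi(z)=\nu([0,z])$, so that $\pi=\int_0^1\Phi(z)\,dz$.
Let $a$ be the smallest point of the support of $\nu$.

Call a vertex \emph{repeated} if another vertex has the same degree.
For the path of length three, there is no edge between the neighborhoods of two equal-degree vertices, apart from edges at those two vertices~\cite{CM}.
We need an approximate form of this fact.

\begin{claim}\label{cl:repeated}
There is $\eps=\eps(n)\to0$ such that every repeated vertex $u$ has at most $\eps n$ neighbors $w$ with $h(w)<1-h(u)-\eps$.
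\end{claim}

\begin{proof}
Let $u'\ne u$ have the same degree as $u$.
Each such $w$ has fewer than $d(u')-\eps n$ non-neighbors, so it has more than $\eps n$ neighbors in $N(u')$.
Suppose that there are more than $\eps n$ such vertices $w$.
If $\eps\to0$ slowly enough, then Theorem~\ref{thm:kst}, applied to a bipartite graph on disjoint copies of $N(u)$ and $N(u')$, gives $t$-sets $B\subseteq N(u)\setminus\{u'\}$ and $B'\subseteq N(u')\setminus\{u\}$ that avoid $u,u'$ and are completely joined.
Map $x$ to $u$ and $y$ to $u'$. Map the rest of the color class of $y$ into $B$, and the rest of the color class of $x$ into $B'$.
As $xy\notin E(F)$, this is a forbidden copy of $F$.
\end{proof}

\begin{claim}\label{cl:half}
We have $\pi\le1/2$. If $\pi=1/2$, then $\nu$ is the point mass at $1/2$ or the uniform distribution on $[0,1]$.
\end{claim}

\begin{proof}
This is clear if $a\ge1/2$, so assume that $a<1/2$.
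Fix $z\in[a,1-a)$ and $\gamma>0$ with $z+3\gamma<1-a$.
Let $X$ be the set of repeated vertices of height less than $z+\gamma$, and let $Y$ be the set of all vertices of height less than $a+\gamma$.
Then $|Y|=\Omega(n)$. By Claim~\ref{cl:repeated}, each vertex of $X$ has at most $\eps n$ neighbors in $Y$.
So some vertex of $Y$ has $o(n)$ neighbors in $X$, and therefore $|X|\le(a+\gamma+o(1))n$.
At most $(z-a+2\gamma+o(1))n$ vertices of height less than $z+\gamma$ are not repeated.
Letting $\gamma\to0$, we obtain $\Phi(z)\le z$. Hence
\[
\pi\le\int_a^{1-a}z\,dz+a=\frac12 .
\]

If equality holds, then $\Phi(z)=z$ on $[a,1-a)$.
For $a=0$ this means that $\nu$ is uniform.
For $a>0$ it means that $\nu$ has an atom at $a$, so there are repeated vertices $u$ with $h(u)\to a$.
By Claim~\ref{cl:repeated}, the neighbors of $u$ show that $\nu([1-a,1])\ge1-a$.
But $\nu([1-a,1])=a<1-a$, a contradiction.
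\end{proof}

Claim~\ref{cl:half} and~\eqref{eq:lower} complete the proof of Theorem~\ref{thm:main}.
For Theorem~\ref{thm:exact} we must exclude the uniform distribution.

\begin{claim}\label{cl:uniform}
If $x$ and $y$ are at distance at least five, then $\nu$ is not uniform. Hence $(F,R)$ is concentrating.
\end{claim}

\begin{proof}
Suppose that $\nu$ is uniform, and put $\gamma=1/(24t)$.
Let $K$ consist of the $j=\lfloor\gamma n\rfloor$ vertices of largest degree. Their heights are at most $2\gamma$.
Let $K'$ be the set of vertices of height at most $3\gamma$, so that $|K'|=(3\gamma+o(1))n$.
Let $X$ be the set of vertices with at least $t$ neighbors in $K'$.
Then $K\subseteq X$. Also $|V(G)\setminus X|=o(n)$, since there are $t$ vertices of height $o(1)$.

We claim that the vertices of $X$ have distinct degrees.
Suppose that $u,u'\in X$ have the same degree, and map $x$ to $u$ and $y$ to $u'$.
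The sets $N_F(x)$ and $N_F(y)$ are disjoint and their union is independent.
Map them injectively into $N(u)\cap K'$ and $N(u')\cap K'$, respectively, using disjoint sets that avoid $u$ and $u'$.
The common neighborhood of their images misses at most $3\gamma tn=n/8$ vertices, so it spans at least $(1/8-o(1))n^2$ edges.
By Theorem~\ref{thm:kst} we can embed the rest of $F$ there, a contradiction.

We finish with the double counting behind the Erd\H{o}s--Gallai condition for degree sequences~\cite{EG}.
Let $D$ be the largest degree in $X\setminus K$. Then $D\ge|X\setminus K|\ge j$.
The degrees in $K$ are distinct and exceed $D$, so
\[
\sum_{v\in K}d(v)\ge jD+\frac{j(j+1)}2 .
\]
On the other hand, the degrees in $X\setminus K$ are distinct, and each vertex outside $X$ has fewer than $t$ neighbors in $K$. Thus
\[
\sum_{v\in K}d(v)\le j(j-1)+\sum_{i=1}^D\min\{i,j\}+o(n)=jD+\frac{j(j-1)}2+o(n).
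\]
These bounds give $j=o(n)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

By Sections~\ref{sec:high} and~\ref{sec:bip}, the rooted graphs in Theorem~\ref{thm:exact} are concentrating.
The next three claims hold for every concentrating $(F,R)$, with any number $k$ of roots.
Their proofs follow the stability method of Simonovits~\cite{Si}.

\begin{claim}\label{cl:stable}
If $e(G)\ge e(T_r(n))-o(n^2)$, then $G$ can be turned into $T_r(n)$ by changing $o(n^2)$ edges.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:stab}, it suffices to show that $G$ has $o(n^{r+1})$ copies of $K_{r+1}$.
Otherwise, along a subsequence, $\Omega(n)$ vertices have $\Omega(n^r)$ copies of $K_r$ in their neighborhoods.
Theorem~\ref{thm:super} gives a $K_r(t)$ with $\Omega(n)$ common neighbors.
After $o(n)$ of these are discarded, their degrees take only $o(n)$ values.
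So $k$ of them have the same degree, contrary to~\eqref{eq:free}.
\end{proof}

\begin{claim}\label{cl:partite}
If $(F,R)$ is critical, $n$ is large and $e(G)>e(T_r(n))-n/(12r)$, then $G$ is $r$-partite.
\end{claim}

\begin{proof}
Take a partition $V_1,\dots,V_r$ with the maximum number of crossing edges.
By Claim~\ref{cl:stable}, we have $|V_i|=n/r+o(n)$, and all but $o(n)$ vertices are \emph{typical}: they have $o(n)$ neighbors in their own part and $o(n)$ non-neighbors in the other parts.
The degrees of the typical vertices take $o(n)$ values.
Put $\delta=1/(24r)$. We first show that
\begin{equation}\label{eq:edge}
\begin{gathered}
\text{for every edge $uv$ inside a part $V_i$, there is $j\ne i$}\\
\text{such that }|N(u)\cap N(v)\cap V_j|<\delta n .
\end{gathered}
\end{equation}
Suppose not. Let $U_i$ be the set of typical vertices in $V_i\setminus\{u,v\}$.
For $j\ne i$, let $U_j$ be the set of typical vertices in $N(u)\cap N(v)\cap V_j$.
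All these sets have linear size.
Let $e$ be an edge witnessing criticality, and take an $r$-coloring of $F-e$ in which all roots have the same color, say $j_0$.
The ends of $e$ also have the same color, which we may take to be $i$.
Map the ends of $e$ to $u$ and $v$, and map the roots to $k$ vertices of equal degree in $U_{j_0}$.
Then embed the other vertices greedily, sending color $j$ into $U_j$.
This gives a forbidden copy of $F$, and proves~\eqref{eq:edge}.

Every vertex $u$ has fewer than $2\delta n$ neighbors in its own part.
Otherwise, by the choice of the partition, it has at least $2\delta n$ neighbors in every part. Then $u$ and a typical neighbor in its own part contradict~\eqref{eq:edge}.

Let $Q$ be the set of vertices with at least $n/(3r)$ non-neighbors outside their own part.
By~\eqref{eq:edge}, every edge inside a part has an end in $Q$, so there are at most $2\delta n|Q|$ such edges.
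At least $|Q|n/(6r)$ crossing pairs are non-edges. Hence
\[
e(G)\le e(T_r(n))-|Q|n/(12r).
\]
It follows that $Q=\emptyset$, and so $G$ is $r$-partite.
\end{proof}

\begin{claim}\label{cl:complete}
If $(F,R)$ is critical and $n$ is large, then every extremal graph $G$ is complete $r$-partite, with parts of size $n/r+O(1)$.
\end{claim}

\begin{proof}
By~\eqref{eq:lower} and Claim~\ref{cl:partite}, the graph $G$ is $r$-partite, its parts have size $n/r+O(1)$, and only $O(1)$ crossing pairs are missing.
Let $G'$ be obtained by adding these pairs.
A forbidden copy of $F$ in $G'$ can be moved, within the parts, onto vertices that lie in no missing pair.
Such vertices have the same degree in $G$ as in $G'$, so we would get a forbidden copy in $G$.
Thus $G'$ is $(F,R)$-free, and $G=G'$.
\end{proof}

Claim~\ref{cl:stable} proves part (i) of Theorem~\ref{thm:exact}. For part (ii), let $k=2$ and let $G$ be extremal.
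If $\chi(F)=r+1$, then $T_r(n)$ contains no copy of $F$, so $G=T_r(n)$ by Claim~\ref{cl:complete}.
If $\chi(F)=r$, then $F$ has an $r$-coloring, and it gives the roots different colors.
Two parts of $G$ of equal size would therefore yield a forbidden copy, so the part sizes are distinct.
Write them as $i+y_i$ with $y_1\le\dots\le y_r$.
If $y_r-y_1\ge2$, we can increase the last smallest $y_i$ and decrease the first largest $y_i$ by one, which gains edges and keeps the sizes distinct.
So $y_r-y_1\le1$. This determines the sizes, and $G=T_r^*(n)$. \qed

\section{Proof of Theorem \ref{thm:exceptions}}

The upper bounds follow from Claims~\ref{cl:short} and~\ref{cl:key}.
For $r=1$ they give $J\le1/4$ or $J\le1/4+\eta-\eta^2$, so $J\le1/2$. Taking $\rho=1$ in~\eqref{eq:J} yields $\pi\le1/2$.
For $r=2$ they give $J\le1/2$ or $J\le1/2+\eta/2-5\eta^2/8$, so $J\le3/5$. Taking $\rho=6/5$ yields $\pi\le7/12$.

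It remains to give two constructions. In both, isolated vertices may be added to reach any order $n$.

\medskip
\noindent\textbf{Construction for $C_4$.}
Take a clique $u_1,\dots,u_N$, and add vertices $w_1,\dots,w_N$, where $w_i$ is adjacent to $u_1,\dots,u_i$.
For each integer $j$ with $1\le2^j\le N$, add a vertex $w'_j$ adjacent to all $u_i$ with $2^j\le i<2^{j+1}$.
Then $d(u_i)=2N-i+1>N$, $d(w_i)=i$ and $d(w'_j)\le2^j$.
An equal-degree pair is thus of the form $w'_j,w'_{j'}$, or of the form $w_i,w'_j$ with $i\le2^j$.
In either case it has at most one common neighbor.
The graph has $2N+O(\log N)$ vertices and $N^2+O(N)$ edges, which proves (i).

\medskip
\noindent\textbf{Construction for $K_4^-$.}
A \emph{half graph} between two ordered $\ell$-sets joins the $i$th vertex of one to the $j$th vertex of the other when $i+j>\ell$. Its degrees on each side are $1,\dots,\ell$.
Let $N$ be a multiple of $780$. Start with the complete tripartite graph with parts
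\[
A=A^-\cup A^+\cup A^*,\qquad B=B^-\cup B^+\cup B^*,\qquad C=C^-\cup C^+,
\]
where the subsets have the following sizes.
\[
\begin{array}{ccc|ccc|cc}
A^-&A^+&A^*&B^-&B^+&B^*&C^-&C^+\\ \hline
10N&12N&N&13N&10N&N&12N&13N
\end{array}
\]
Modify this graph in three steps.
\begin{enumerate}
\item Delete a half graph from each of the pairs $(A^-,B^+)$, $(B^-,C^+)$ and $(C^-,A^+)$.
\item Delete biregular bipartite graphs with $47N^2$, $73N^2$ and $83N^2$ edges from the pairs $(A^+,B^+)$, $(A^+,C^+)$ and $(B^+,C^+)$, respectively. This lowers every degree in $A^+$, $B^+$ and $C^+$ by $10N$, $13N$ and $12N$, respectively.
\item Add an ordered set $D$ of $N$ new vertices. Join it to each of $A^*$ and $B^*$ by a half graph, and to $C$ by a biregular bipartite graph with $20N^2$ edges.
\end{enumerate}
The biregular graphs exist because $10$, $12$ and $13$ divide $N$.
The degrees are now as follows, with each listed value taken once.
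\[
\begin{array}{l|l|l}
\text{set}&\text{degrees}&\text{range}\\ \hline
A^*&49N+i&1\le i\le N\\
A\setminus A^*&49N-i&1\le i\le22N\\
B^*&48N+i&1\le i\le N\\
B\setminus B^*&48N-i&1\le i\le23N\\
C&47.8N-i&1\le i\le25N\\
D&20N+2i&1\le i\le N
\end{array}
\]
Two vertices of equal degree lie in two different sets among $A$, $B$, $C$.
Moreover, one of them lies in $(A\setminus A^*)\cup(B\setminus B^*)$, and so has no neighbor in $D$.
Their common neighborhood is therefore contained in the third set, which is independent.
Hence there is no forbidden copy of $K_4^-$.

The graph has $n=73N$ vertices, and its number of edges is
\[
(1727-206.5-203+21)N^2+O(N)=\Bigl(\frac{2677}{10658}+o(1)\Bigr)n^2 .
\]
Since $2677/10658>0.2511$, this proves (ii). \qed

\section{Proof of Theorem \ref{thm:k}}

Put $m=k-1\ge2$. We treat the two ranges separately.

\medskip
\noindent\textbf{Case 1:} $r\ge6k$.
By~\eqref{eq:lower} and Section~\ref{sec:exact}, it suffices to prove~\eqref{eq:goal}. So suppose that $a_{r+1}<1$.
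Let $\eta$ be the largest number in $(0,1/2]$ such that
\[
a_{r+\lceil4m\eta\rceil}\le1-2\eta .
\]
It exists because the inequality holds for small $\eta$ and both sides are left-continuous.
Put $q=\lceil4m\eta\rceil$, $s=r+q<L$ and $b=1-2\eta$.
By the maximality of $\eta$, we have $a_{s+1}\ge b$, and $a_s=b$ unless $q=4m\eta$.
So Claim~\ref{cl:dual} applies.

Each term $\mu_ia_i$ is at most $(1-\eta)^2/4$, and $\mu_sa_s\le\eta$ if $a_s=b$. Hence
\[
\sum_{i=1}^s\mu_ia_i\le(r+4m\eta)\frac{(1-\eta)^2}4+\eta .
\]
For each $z$, let $I\subseteq[s]$ index the $q$ largest of the values $f_1(z),\dots,f_s(z)$.
By~\eqref{eq:density}, the terms $f_ic_i$ with $i\in I\cup\{0\}$ sum to at most $m\eta$ if $z<b$, and to at most $mc_0(z)$ if $z\ge b$.
They contribute at most $m(\eta b+2\eta^2)=m\eta$ to the integral in Claim~\ref{cl:dual}.
Every other index satisfies $f_i(z)\le m/q$. Since $\int c_i=\eta^2/2$, these indices contribute at most
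\[
(r+q)\frac mq\cdot\frac{\eta^2}2\le\frac{r\eta}8+\frac{m\eta^2}2 .
\]
Adding these bounds, and using $r\ge6m+6$ and $\eta\le1/2$, we obtain
\[
\frac{J-r/4}{\eta}\le-r\Bigl(\frac38-\frac\eta4\Bigr)+m\Bigl(2-\frac{3\eta}2+\eta^2\Bigr)+1\le m\Bigl(\eta^2-\frac14\Bigr)-\frac12<0 .
\]
This proves~\eqref{eq:goal}.

\medskip
\noindent\textbf{Case 2:} $r\le m$.
Take $\rho=m$, and let $0\le w\le1$.
By (P1) and (P2), the points with $z\le w$ and $S\cap[r]\ne\emptyset$ have measure at most $r\min\{w,a_r\}$.
By (P2) and (P3), those with $z\le w$ and $S\cap[r]=\emptyset$ have measure at most $m(w-a_r)^+$.
Thus $\nu(z\le w)\le mw$. Integrating over $w$ gives $J\le m/2$, and~\eqref{eq:J} yields $\pi\le1-1/(2m)$.

For the lower bound, let $N=\lfloor n/m\rfloor$.
Define a graph on $[N]\times\mathbb Z_m$ by joining $(i,c)$ to $(j,c+1)$ whenever $i\le j$ and $i+j>N$, and add $n-mN<m$ isolated vertices.
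The vertex $(i,c)$ has degree $i+1$ if $m\ge3$ and $2i>N$, and degree $i$ otherwise.
So no degree occurs more than $m$ times, and there are $n^2/(4m)+O(n)$ edges.
The complement has no $k$ vertices of equal degree, so it is $(F,R)$-free, and it has the required number of edges. \qed

\section{Conclusion}

For two roots, we have found the asymptotic threshold for every value of the pair $(\chi(F),\chi(F/R))$ that determines it.
We have not determined the threshold for all graphs in the two exceptional classes.
The smallest interesting case is $K_4^-$, for which Theorem~\ref{thm:exceptions} places it between $0.251n^2$ and $(7/24+o(1))n^2$.

\begin{problem}
Determine $p(n,K_4^-,R)$ asymptotically. Which rooted graphs with $|R|=2$ and $\chi(F)=\chi(F/R)=3$ have threshold $(1/4+o(1))n^2$?
\end{problem}

For $k\ge3$ roots, Theorem~\ref{thm:k} leaves open the range $k\le r<6k$.

\begin{problem}
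For each $k\ge3$, find the least $r_0(k)$ such that $p(n,F,R)=(1-1/r+o(1))n^2/2$ whenever $|R|=k$ and $r\ge r_0(k)$.
\end{problem}

Our results give $2k-2\le r_0(k)\le6k$, while the corresponding value for two roots is exactly $3$.

\end{document}
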